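\documentclass[10pt,pre,amsmath,amssymb,onecolumn]{revtex4-1}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Prob}{\operatorname{Prob}}

\begin{document}

\title{Any number of non-crossing run-and-tumble particles on a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ independent run-and-tumble particles (RTP's) on a line, with speed $v_0$ and tumbling rate $\gamma$. Le Doussal, Majumdar and Schehr computed their non-crossing probability for $N=2$ and asked whether the Karlin-McGregor formula can be extended to treat general $N$. We solve this problem. For every $N$, time $t$ and initial condition, the non-crossing probability is an explicit Pfaffian, and the propagator of the surviving particles is a determinant of Bessel functions. In both formulas the rank $i$ of a particle and its orientation $\sigma_i=\pm1$ enter through a single label $i+\sigma_i/2$. The probability decays as $t^{-N(N-1)/4}$, with an amplitude that we obtain in closed form. This amplitude is the Brownian one with distances shifted by Milne lengths if $N\le3$, but not if $N\ge4$. We also compute the generating function of the total number of crossings, which is the survival probability when annihilation on contact is imperfect.
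\end{abstract}

\maketitle

\section{Introduction}

How long do independent random walkers on a line keep their initial order? This is the problem of vicious walkers, which appears in wetting, in combinatorics and in random matrix theory \cite{Fisher,Stembridge,Grabiner}. Let us first recall the answer for $N$ Brownian particles with diffusion constant $D$, started from $x_1<\dots<x_N$. Two Brownian paths that meet can be exchanged afterwards without changing their weight. Karlin and McGregor \cite{KMG} deduced that the propagator of non-crossing particles is a determinant of one-particle propagators. The probability of no crossing up to time $t$ is then a Pfaffian of two-particle probabilities \cite{deBruijn,DO}, with a known large $t$ behavior \cite{Fisher,Grabiner}:
\be
S^{\rm B}_N=\Pf\left[{\rm erf}\,\frac{x_j-x_i}{\sqrt{8Dt}}\right]_{i<j}\simeq \frac{C_N\,\Delta(x)}{(2Dt)^{\alpha}}\,,\qquad
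\alpha=\frac{N(N-1)}4\,,\qquad C_N=\pi^{-N/2}\prod_{j=1}^N\frac{\Gamma(j/2)}{\Gamma(j)}\,.
\label{brown}
\ee
Here $\Delta(x)=\prod_{i<j}(x_j-x_i)$. The Pfaffian $\Pf[B_{ij}]_{i<j}$ is the signed sum, over all pairings of $\{1,\dots,N\}$, of the products of the $B_{ij}$. For odd $N$ we always add an index $N+1$ with $B_{i,N+1}=1$. It thus equals $B_{12}-B_{13}+B_{23}$ for $N=3$, and $B_{12}B_{34}-B_{13}B_{24}+B_{14}B_{23}$ for $N=4$.

We ask the same question for run-and-tumble particles (RTP's), a standard model of active motion \cite{TC,Weiss}. Their positions obey
\be
\frac{dx_i}{dt}=v_0\,\sigma_i(t)\,,\qquad i=1,\dots,N\,,
\ee
where the orientations $\sigma_i(t)=\pm1$ flip independently at rate $\gamma$. On large scales each particle diffuses with $D=v_0^2/(2\gamma)$. The exchange argument now breaks down. Two RTP's have opposite velocities when they cross, so exchanging their paths adds a tumble to each.

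Le Doussal, Majumdar and Schehr \cite{LMS} solved the case $N=2$. They found a $t^{-1/2}$ decay in which the initial distance is increased by a ``Milne length'' of order $v_0/\gamma$. They left open the extension of the Karlin-McGregor formula to any number of RTP's. Survival probabilities of a single RTP are by now known in many settings, including higher dimension and a drift \cite{Malakar,Mori,DeBruyne}. Exact steady states are known for two RTP's with hard-core repulsion \cite{SEB,Das}, and more recently for three \cite{Hahn}. We are not aware of any formula for the non-crossing probability of three or more RTP's.

Several results on other processes are related to ours. For large classes of random walks and Markov chains, the probability of staying in a cone decays with the Brownian exponent \cite{EK,DW,DZ}. The amplitude there is a harmonic function defined by a limit or an expectation, and is in general not explicit. Denisov and FitzGerald \cite{DF} found it explicitly for walks with independent exponential increments, along with determinantal and Pfaffian formulas. Krattenthaler \cite{Kratt1,Kratt2} counted non-intersecting lattice paths by their number of turns, which is the enumeration behind non-intersecting persistent walks on a lattice. His determinants have entries shifted by the difference of the ranks, as does Sch\"utz's solution of the totally asymmetric exclusion process \cite{Schutz}. The determinant of Section IV is a continuum relative of these formulas.

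We now state our main results. We measure time in units of $1/\gamma$ and length in units of $v_0/\gamma$. The particles start from $x_1\le\dots\le x_N$ with orientations $\sigma_i$, and we give them the labels
\be
a_i=i+\frac{\sigma_i}{2}\,.
\label{labels}
\ee
We show that, for all $N$ and $t\ge0$, the non-crossing probability is
\be
\boxed{\;S_N(x,\sigma,t)=\Pf\big[\,Q_{a_j-a_i}(x_j-x_i,t)\,\big]_{i<j}\;}
\label{main}
\ee
where
\be
Q_n(r,t)=\begin{cases}
1\,, & r>2t\,,\\[4pt]
\displaystyle\frac1\pi\int_0^\pi d\phi\,\cot\frac\phi2\;e^{-2t(1-\cos\phi)}\sin(n\phi+r\sin\phi)\,, & 0\le r\le 2t\,.
\end{cases}
\label{Qint}
\ee
At late times,
\be
S_N(x,\sigma,t)=\frac{C_N\,h(x,a)+O(1/t)}{t^{\alpha}}\,,\qquad h(x,a)=\det\big[p_{j-1}(x_i,a_i)\big]_{1\le i,j\le N}\,,
\label{asym}
\ee
where the polynomials $p_n$ are defined by
\be
e^{a\lambda+x\sinh\lambda}=\sum_{n\ge0}p_n(x,a)\,\frac{\lambda^n}{n!}\,.
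\label{pn}
\ee
For $N=2$ these formulas reduce to those of Ref.~\cite{LMS}. We also obtain the extension of the Karlin-McGregor formula, Eq.~(\ref{KM}), and the generating function of the number of crossings, Eq.~(\ref{Zq}).

Section II rewrites the two-particle solution in a form that can be extended. Section III proves Eq.~(\ref{main}) and discusses the amplitude. Section IV treats the propagator and Section V the number of crossings. We conclude in Section VI. Three Appendices contain the remaining computations.

\section{Two RTP's and a delayed crossing time}

We take the $\sigma_i(t)$ to be right-continuous. For $i<j$ let $\tau_{ij}=\inf\{t\ge0:\,x_i(t)>x_j(t)\}$. Equivalently, $\tau_{ij}$ is the first time at which $x_i=x_j$ and $(\sigma_i,\sigma_j)=(+,-)$. As in Ref.~\cite{LMS}, particles may occupy the same point as long as they do not cross. We have $S_N=\Prob(\tau>t)$, where $\tau=\min_{i<j}\tau_{ij}=\min_i\tau_{i,i+1}$.

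Consider two particles and set $r=x_2-x_1$ and $n=a_2-a_1$. Thus $n=0$ in the state $(+,-)$, $n=1$ in the states $(+,+)$ and $(-,-)$, and $n=2$ in the state $(-,+)$. The gap obeys $dr/dt=2(n-1)$. The index $n$ jumps from $1$ to each of $0$ and $2$ at rate $1$, and returns to $1$ at rate $2$. For $s>0$ define
\be
\kappa=\tfrac12\sqrt{s(s+4)}\,,\qquad z=1+\tfrac s2+\kappa\,,\qquad\text{so that}\qquad z+z^{-1}=s+2\,,\quad z-z^{-1}=2\kappa\,.
\ee
For $n=0,1,2$ respectively, the backward generator multiplies $z^{-n}e^{-\kappa r}$ by
\[
2\kappa+2(z^{-1}-1)\,,\qquad z+z^{-1}-2\,,\qquad -2\kappa+2(z-1)\,.
\]
All three numbers equal $s$. Hence $e^{-st}z^{-n(t)}e^{-\kappa r(t)}$ is a martingale. It is bounded by $e^{-st}$ up to the crossing, at which $n=r=0$. Optional stopping gives
\be
\langle e^{-s\tau_{12}}\rangle=z^{-n}e^{-\kappa r}\,,\qquad n=0,1,2\,.
\label{two}
\ee
This is the result of Ref.~\cite{LMS}, whose $z_0$ is our $r/2$.

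The dependence on the orientations in Eq.~(\ref{two}) is a pure power, so it has a natural continuation to $n>2$. Let $\Theta_m$ be the sum of $m$ independent copies of the crossing time from $r=0$, $n=1$. Then $\Theta_0=0$ and $\langle e^{-s\Theta_m}\rangle=z^{-m}$. Let $\tau^{(r)}$ be an independent crossing time from gap $r$ and $n=0$. For every integer $n\ge0$ we set
\be
Q_n(r,t)=\Prob\big(\tau^{(r)}+\Theta_n>t\big)\,,\qquad\text{so that}\qquad
\int_0^\infty Q_n(r,t)\,e^{-st}\,dt=\frac{1-z^{-n}e^{-\kappa r}}{s}\,.
\label{Qlap}
\ee
Appendix A shows that this function is given by Eq.~(\ref{Qint}). Comparing Laplace transforms, we see that an independent delay raises the index:
\be
\Prob(\tau_{12}+\Theta_m>t)=Q_{n+m}(r,t)\,.
\label{delay}
\ee
We will use two more properties. First, $Q_0(0,t)=0$. Second, $\tau^{(r)}\ge r/2$, and $\Theta_n>0$ almost surely for $n\ge1$. Hence $Q_n(2t,t)=1$ for $n\ge1$, and
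\be
Q_n(r,t)\ \text{is continuous across the line}\ r=2t\ \text{for all}\ n\ge1\,.
\label{cont}
\ee

\section{$N$ non-crossing RTP's on a line}

A first guess would be to insert the two-RTP probabilities into the Pfaffian (\ref{brown}). This gives the wrong exponent. Since $Q_n(r,t)\simeq(r+n)/\sqrt{\pi t}$, the guess behaves as $1/\sqrt{\pi t}$ for $N=3$. By Eq.~(\ref{delay}), the correct formula (\ref{main}) differs from the guess in one respect: the crossing time of each pair is delayed once for every particle lying between its two members.

\medskip
\noindent{\it Proof of the Pfaffian formula.} As for passive walkers \cite{Stembridge,DO}, we look for a cancellation at the first crossing. Attach to each pair $i<j$ a delay $\Theta^{ij}$, distributed as $\Theta_{j-i-1}$ and independent of everything else. Let $Y_{ij}$ be the indicator of the event $\tau_{ij}+\Theta^{ij}>t$. Equation (\ref{delay}), with $n=1+(\sigma_j-\sigma_i)/2$ and $m=j-i-1$, gives $\langle Y_{ij}\rangle=Q_{a_j-a_i}(x_j-x_i,t)$. Each term of a Pfaffian involves disjoint pairs of particles, and these are independent. Therefore
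\be
\big\langle\Pf[Y_{ij}]\big\rangle=\Pf\big[Q_{a_j-a_i}(x_j-x_i,t)\big]\,.
\label{avg}
\ee
We now evaluate the left side by separating two events.

If $\tau>t$, all the $Y_{ij}$ equal $1$ and so does their Pfaffian. This event contributes $S_N$.

If $\tau\le t$, we condition on the trajectories up to time $\tau$. The process $(x,\sigma)$ has the strong Markov property, and every $\tau_{ij}$ is at least $\tau$. Applying Eq.~(\ref{avg}) to the restarted process, the conditional mean of $\Pf[Y_{ij}]$ is
\be
\Pf\Big[Q_{a_j(\tau)-a_i(\tau)}\big(x_j(\tau)-x_i(\tau),\,t-\tau\big)\Big]\,.
\label{attau}
\ee
At time $\tau$ some neighbors $k,k+1$ are at the same point with orientations $(+,-)$. By Eq.~(\ref{labels}) they also have the same label, $a_k=a_{k+1}=k+1/2$. The entry $(k,k+1)$ is then $Q_0(0,t-\tau)=0$, and rows $k$ and $k+1$ of the antisymmetric matrix coincide. So (\ref{attau}) vanishes, and this event contributes nothing. This proves Eq.~(\ref{main}).

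\medskip
\noindent{\it Common starting point.} The identity $\cot(\phi/2)\sin n\phi=\sum_{m=1-n}^{n}\cos m\phi$ gives
\be
Q_n(0,t)=e^{-2t}\sum_{m=1-n}^{n}I_m(2t)\,,
\ee
where $I_m$ is the modified Bessel function. For example, three RTP's leaving the same point with the same velocity survive with probability
\be
S_3=2Q_1(0,t)-Q_2(0,t)=\frac{e^{-2t}I_1(2t)}{t}\,.
\ee
At small $t$ this is $1-2t+\dots$, as it should be, since a first tumble of particle $2$ or $3$ is fatal.

There is an exact correspondence behind this example. Take $N$ passive walkers on the lattice $\mathbb Z+\frac12$, hopping in each direction at rate $1/2$. The meeting time of two of them at distance $n$ has Laplace transform $z^{-n}$. The proof above, without delays, shows that no two of them meet up to time $t$ with probability $\Pf[Q_{a_j-a_i}(0,t)]$, if they start from the sites $a_i$. Thus $N$ RTP's released from one point have, at all times, the same survival probability as $N$ vicious lattice walkers released from the sites (\ref{labels}).

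\medskip
\noindent{\it Late time behavior.} The expansion (\ref{asym}) is derived from Eq.~(\ref{main}) in Appendix B. For a common starting point we have $p_n(0,a)=a^n$ and $h=\Delta(a)$. If the first $m$ particles move left and the others move right, this gives
\be
S_N\simeq\binom Nm\,\pi^{-N/2}\prod_{j=1}^N\Gamma(j/2)\;t^{-N(N-1)/4}\,.
\label{point}
\ee

The amplitude $h$ is strictly positive for every initial condition that does not cross at time zero. Indeed, with positive probability all left-movers tumble within a short time $\delta$, the rightmost one first, and nothing else happens. No crossing occurs, and all particles then move right. Moreover, for given noises, enlarging the gaps cannot create a crossing. Hence $S_N(x,\sigma,t+\delta)\ge c\,S_N(0,(+,\dots,+),t)$ for some $c>0$, and Eq.~(\ref{point}) implies $h>0$.

\medskip
\noindent{\it Milne lengths.} With $X=x+a$, the first polynomials are $p_0=1$, $p_1=X$, $p_2=X^2$ and $p_3=X^3+x$. For $N\le3$ we thus have $h=\Delta(x+a)$. In physical units,
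\be
S_N\simeq\frac{C_N}{(2Dt)^\alpha}\prod_{i<j}\big(x_j-x_i+\xi_{ij}\big)\,,\qquad
\xi_{ij}=\frac{v_0}{\gamma}\Big(j-i+\frac{\sigma_j-\sigma_i}2\Big)\qquad(N\le3)\,.
\label{milne}
\ee
The Milne length of Ref.~\cite{LMS} is the average of $\xi_{12}/2$ over the initial orientations.

For $N=4$ there is an additional term,
\be
h=\Delta(X)+\det\big[1,\,X_i,\,X_i^2,\,x_i\big]_{1\le i\le4}\,.
\ee
In general $p_n-X^n=\binom n3x^{n-2}+\dots$ has degree at most $n-2$ in $x$. So $h$ and $\Delta(x+a)$ agree in their two highest degrees in $x$, and the shifts in Eq.~(\ref{milne}) are the only possible ones. But for equal orientations and $x=(0,\dots,0,r)$, expansion along the last row gives
\be
h-\Delta(x+a)=\binom{N-1}{3}\Delta(a_1,\dots,a_{N-1})\,r^{N-3}+O(r^{N-4})\,,\qquad r\to\infty\,.
\ee
This is nonzero for every $N\ge4$. From four particles on, the effect of activity on the amplitude cannot be absorbed into extrapolation lengths.

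\section{A Karlin-McGregor formula for RTP's}

Let $P_N(y,\sigma',t|x,\sigma)$ be the probability density that the particles have not crossed up to time $t>0$ and are then at $y_1<\dots<y_N$, with orientations $\sigma'_j$. For integer $n$ define
\be
g_n(\ell,t)=\frac{e^{-t}}2\left(\frac{t+\ell}{t-\ell}\right)^{n/2}I_n\big(\sqrt{t^2-\ell^2}\big)\,\theta(t-|\ell|)\,,
\ee
where $\theta$ is the Heaviside function. We will show that
\be
\boxed{\;P_N=\det\Big[\,g_{\,i-j+(\sigma_i+\sigma'_j)/2}(y_j-x_i,t)+\delta_{ij}\,\delta_{\sigma_i\sigma'_i}\,e^{-t}\,\delta(y_i-x_i-\sigma_it)\Big]_{1\le i,j\le N}\;}
\label{KM}
\ee
For $N=1$ this is the classical propagator of the telegraph process \cite{Weiss}. When the $x_i$ are distinct, surviving particles are almost surely at distinct points at time $t$, so Eq.~(\ref{KM}) gives their full law.

\medskip
\noindent{\it One-particle solutions with arbitrary label.} For $t>0$ define the distributions
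\be
G_0=g_0\,,\qquad G_{n\pm1}=(\partial_t+1\mp\partial_\ell)\,G_n\,.
\ee
The two recursions are consistent because $g_0$ solves the telegraph equation $[(\partial_t+1)^2-\partial_\ell^2]g_0=g_0$. With $\eta_\pm=(t\pm\ell)/2$ we have $\partial_t\mp\partial_\ell=\partial/\partial\eta_\mp$ and
\[
2e^{t}g_n=\theta(\eta_+)\,\theta(\eta_-)\sum_{m\ge\max(0,-n)}\frac{\eta_+^{m+n}\,\eta_-^m}{(m+n)!\,m!}\,.
\]
It follows that $G_n$ equals $g_n$ plus a singular part, which is located at $\ell=t$ for $n>0$ and at $\ell=-t$ for $n<0$. In particular $G_{\pm1}=g_{\pm1}+e^{-t}\delta(\ell\mp t)$, and the free propagator is $G_{(\sigma+\sigma')/2}(y-x,t)$.

Take smooth test functions $f_j(y,\sigma')$ supported in disjoint compact intervals $J_1<\dots<J_N$. For half-integer $a$ set
\be
U^j_a(x,t)=\sum_{\sigma'=\pm1}\int dy\;G_{a-j+\sigma'/2}(y-x,t)\,f_j(y,\sigma')\,.
\ee
These functions satisfy $(\partial_t+1\pm\partial_x)U^j_a=U^j_{a\pm1}$. This says that, for \emph{every} integer $i$, the function $V_\sigma=U^j_{i+\sigma/2}$ solves the one-particle backward equation $\partial_tV_\sigma=\sigma\partial_xV_\sigma+V_{-\sigma}-V_\sigma$. For $i=j$ it is the free expectation of $f_j$, and the other $U^j_a$ follow by differentiation. So all $U^j_a$ are smooth up to $t=0$, where they vanish outside $J_j$.

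\medskip
\noindent{\it The determinant.} Let $\Psi(x,\sigma,t)=\det[U^j_{a_i}(x_i,t)]$, with the labels (\ref{labels}). It has three properties.
\begin{enumerate}
\item It solves the $N$-particle backward equation, because row $i$ solves the equation of particle $i$.
\item It vanishes at a crossing, because two rows then coincide.
\item For ordered $x$ it equals $\prod_if_i(x_i,\sigma_i)$ at $t=0$, because the order of the supports leaves only the identity permutation.
\end{enumerate}
We stop the bounded martingale $\Psi(x(u),\sigma(u),t-u)$ at $u=\min(\tau,t)$. This shows that $\Psi(x,\sigma,t)$ is the expectation of $\prod_jf_j(x_j(t),\sigma_j(t))$ on the event $\tau>t$. Since the $f_j$ are arbitrary,
\be
P_N=\det\big[G_{i-j+(\sigma_i+\sigma'_j)/2}(y_j-x_i,t)\big]
\ee
as distributions on $y_1<\dots<y_N$.

It remains to discard the singular parts of the off-diagonal entries. If $i>j$ the index is nonnegative, so any singular part sits at $y_j=x_i+t$. The $N-j$ columns $l>j$ then have $y_l>x_i+t$. Since $G_n$ vanishes for $|\ell|>t$, these columns must be matched with rows $k>i$. There are only $N-i<N-j$ such rows, so the term vanishes. The case $i<j$ is symmetric. This proves Eq.~(\ref{KM}).

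\medskip
\noindent{\it RTP's conditioned never to cross.} Conditioning on survival up to a later time $t'$ weights a surviving trajectory on $[0,t]$ by $S_N(x(t),\sigma(t),t'-t)/S_N(x,\sigma,t')$. The error in Eq.~(\ref{asym}) is uniform on bounded sets, so this weight tends to $h(x(t),a(t))/h(x,a)$ as $t'\to\infty$. The limit is the Doob transform by $h$. The particles keep their speed, and particle $i$ tumbles at the rate
\be
\gamma_i=\frac{h(x;a_1,\dots,a_i-\sigma_i,\dots,a_N)}{h(x;a_1,\dots,a_N)}\,.
\ee
For $N\le3$ this equals $\prod_{j\ne i}[1-\sigma_i/(X_i-X_j)]$. The same conditioning of passive particles gives Dyson's Brownian motion \cite{Grabiner}. Here the repulsion acts only through the tumbling rates. The process therefore differs from the active Dyson Brownian motion of Ref.~\cite{Touzo}, where it acts as a force.

\section{Imperfect annihilation and the number of crossings}

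Suppose now that a crossing is fatal only with probability $1-q$, where $0\le q<1$. The survival probability becomes $Z_N=\langle q^{K(t)}\rangle$, where $K(t)$ is the total number of crossings of the independent particles during $[0,t]$. In this section the initial positions are distinct. We number the particles from left to right at all times, so that a crossing turns a contact $(+,-)$ into $(-,+)$.

We use Eq.~(\ref{Qint}) to define $Q_n$ for negative $n$ as well. Let $F(x,a,t)$ be the right side of Eq.~(\ref{main}) for arbitrary half-integers $a_i$, and let $T_i$ be the operator that replaces $a_i$ by $a_i+1$. The result is
\be
\boxed{\;Z_N(x,\sigma,t)=(\mathcal RF)(x,a,t)\Big|_{a_i=i+\sigma_i/2}\,,\qquad
\mathcal R=\prod_{i<j}\frac{1-q\,T_iT_j}{1-q\,T_j/T_i}\;}
\label{Zq}
\ee
The denominators are expanded in powers of $q$. The series converges absolutely, because $|Q_n(r,t)|\le1+2(|n|+r)$. Its coefficient of $q^m$ is a finite sum of Pfaffians and gives the probability of exactly $m$ crossings.

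The form of $\mathcal R$ is suggested by two known structures. The telegraph equation is an analytic continuation of the Dirac equation \cite{GJKS}, and Dirac particles with contact interaction are solvable by Bethe ansatz \cite{BT}. The factors in $\mathcal R$ are those of the raising operators and of the Littlewood identity for Hall-Littlewood polynomials \cite{Macdonald}. The proof below uses neither theory. A memoryless lattice model with partial killing was solved in Ref.~\cite{DPP}.

\medskip
\noindent{\it Four properties.} Call $\Phi(x,\sigma,t)$ the right side of Eq.~(\ref{Zq}). We call the hyperplanes $x_j-x_i=2t$ the fronts.

(i) \emph{Away from the fronts, $\Phi$ solves the backward equation.} For $r\ne2t$ and all integers $n$, Eq.~(\ref{Qint}) gives
\be
\partial_tQ_n=Q_{n+1}+Q_{n-1}-2Q_n\,,\qquad 2\,\partial_rQ_n=Q_{n+1}-Q_{n-1}\,.
\ee
Combining the two, $\partial_tQ_n=\mp2\partial_rQ_n+2(Q_{n\pm1}-Q_n)$. Hence $Q_{m+(\sigma_j-\sigma_i)/2}(x_j-x_i,t)$ solves the two-particle backward equation for every integer $m$. Each term of $\Phi$ is a product of such functions over disjoint pairs, and the series can be differentiated term by term.

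(ii) \emph{If all gaps exceed $2t$, then $\Phi=1$.} In this case $F=1$ for all $a$, and $\mathcal R\,1=1$.

(iii) \emph{At a contact $x_k=x_{k+1}$, $\Phi(+,-)=q\,\Phi(-,+)$.} We display only the variables of particles $k$ and $k+1$. Since $Q_{-n}(0,t)=-Q_n(0,t)$, the function $F$ is antisymmetric in $a_k,a_{k+1}$ at contact. Write $\mathcal R=(1-qT_k/T_{k+1})\,\mathcal R'$. The operator $\mathcal R'$ is symmetric in $T_k,T_{k+1}$, so $F'=\mathcal R'F$ is antisymmetric too. With $c=k+1/2$,
\begin{align}
\Phi(+,-)&=F'(c,c)-qF'(c+1,c-1)=q\,F'(c-1,c+1)\,,\nonumber\\
\Phi(-,+)&=F'(c-1,c+1)-qF'(c,c)=F'(c-1,c+1)\,.
\end{align}

(iv) \emph{At a point with distinct positions that lies on a single front $x_j-x_i=2t$, the function $\Phi$ is continuous unless $(\sigma_i,\sigma_j)=(+,-)$.} This is shown in Appendix C. In the excluded state the quantity $x_j(u)-x_i(u)-2(t-u)$ is constant during a run. A trajectory therefore never passes through the front in that state.

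\medskip
\noindent{\it Proof of Eq.~(\ref{Zq}).} Fix $t>0$. Call $u\in[0,t]$ special for a pair if the distance of the pair at time $u$ is $0$ or $2(t-u)$. For given noises, a special time can coincide with a tumble, or with $0$ or $t$, only if the initial positions lie on one of finitely many hyperplanes. Two different pairs can share a special time only if two independent linear forms of the initial positions lie on a finite union of segments in the plane. Both sets have zero volume. By Fubini's theorem, for almost every $x$ these coincidences have probability zero.

For such $x$, consider the bounded process $q^{K(u)}\,\Phi(x(u),\sigma(u),t-u)$. By (iii) it is continuous at crossings, and by (iv) it is continuous at fronts. It is thus continuous and piecewise smooth between tumbles. By (i) and Dynkin's formula \cite{Davis}, its mean does not depend on $u$. It equals $\Phi(x,\sigma,t)$ at $u=0$ and, by (ii), $q^{K(t)}$ at $u=t$. This proves Eq.~(\ref{Zq}) for almost every $x$.

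Now take any distinct initial positions that are not on a front. Almost surely no two particles meet at a tumbling time or at time $t$, so $K(t)$ is unchanged by a sufficiently small displacement of $x$. Both sides of Eq.~(\ref{Zq}) are therefore continuous at $x$, and they agree there. On the fronts they agree because both are right-continuous in $t$.

\medskip
\noindent{\it Late time behavior.} The expansion of Appendix B holds for arbitrary labels, with an error that is polynomially bounded in $a$. We may therefore apply $\mathcal R$ to it term by term.

To simplify $\mathcal Rh$, write $\mathcal R=\prod_{i<j}(1-qT_i/T_j)\,W(T)$. The series $W$ is symmetric in all the $T_i$, and $W(1,\dots,1)=(1-q)^{-N(N-1)/2}$. By symmetry it multiplies $\det[e^{a_i\lambda_j+x_i\sinh\lambda_j}]$ by $W(e^{\lambda_1},\dots,e^{\lambda_N})$ for small $\lambda$. The term of lowest degree in $\lambda$ of this determinant is $\Delta(\lambda)\,h/\prod_{j=0}^{N-1}j!$. Hence $W(T)h=W(1,\dots,1)\,h$, and
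\be
Z_N=\frac{C_N\,h_q(x,a)+O(1/t)}{t^{\alpha}}\,,\qquad h_q=\prod_{i<j}\frac{1-q\,T_i/T_j}{1-q}\;h\,.
\ee
Since $Z_N\ge S_N$, we have $h_q\ge h>0$. The exponent is thus the same for all $q<1$. For $N=2$ one finds $h_q=x_2-x_1+(\sigma_2-\sigma_1)/2+(1+q)/(1-q)$, so the Milne length diverges as the particles become transparent.

\section{Conclusion}

We have extended the two-particle solution of Ref.~\cite{LMS} to any number of RTP's and answered the question on the Karlin-McGregor formula raised there. The solution rests on one observation. Two neighbors that cross have different ranks and different velocities, but the same label $i+\sigma_i/2$. Once the one-particle and two-particle solutions are continued to all values of this label, antisymmetry enforces the absorbing condition, as it does for passive particles. This gave the survival probability, the propagator, the late time amplitude, the process conditioned never to cross, and the law of the number of crossings.

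Our derivation requires free particles with a common speed and a common tumbling rate. It does not cover the confining potentials that were also proposed in Ref.~\cite{LMS}. The asymptotic results are for fixed $N$, and the regime where $N$ grows with $t$ remains to be studied from the exact formulas.

\appendix

\section{Laplace inversion of Eq.~(\ref{Qlap})}

No crossing can occur before time $r/2$, so $Q_n=1$ for $r>2t$. The transform $\tilde Q(s)=(1-z^{-n}e^{-\kappa r})/s$ is analytic outside the cut $[-4,0]$. It is $O(|s|^{-1/2})$ near $0$ and bounded near $-4$. At large $|s|$ we have $\kappa=s/2+O(1)$, and $z^{-n}$ is bounded for $n\ge0$. For $t>r/2$, Jordan's lemma therefore allows us to wrap the Bromwich contour around the cut:
\be
Q_n(r,t)=-\frac1\pi\int_{-4}^0ds\;e^{st}\,{\rm Im}\,\tilde Q(s+i0)\,.
\ee
On the upper side of the cut put $s=-2(1-\cos\phi)$ with $0<\phi<\pi$. Then $z=e^{i\phi}$, $\kappa=i\sin\phi$ and ${\rm Im}\,\tilde Q=\sin(n\phi+r\sin\phi)/s$. Since $|ds/s|=\cot(\phi/2)\,d\phi$, we obtain Eq.~(\ref{Qint}). It extends to $t=r/2$ by right-continuity.

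\section{Large time expansion of the Pfaffian}

Let the $a_i$ be arbitrary half-integers, let $t\ge\max\{1,(x_N-x_1)/2\}$, and write $N=2M+\epsilon$ with $\epsilon\in\{0,1\}$. Define $\omega_i(\phi)=a_i\phi+x_i\sin\phi$ and $d\mu=\pi^{-1}\cot(\phi/2)\,e^{-2t(1-\cos\phi)}d\phi$ on $(0,\pi)$. By Eq.~(\ref{Qint}), the entries of the Pfaffian $F$ in Eq.~(\ref{main}) are
\[
\int(\cos\omega_i\sin\omega_j-\sin\omega_i\cos\omega_j)\,d\mu\,.
\]
De Bruijn's identity \cite{deBruijn} then gives
\be
F=\frac1{M!}\int\prod_{l=1}^Md\mu(\phi_l)\;\det\big[(1),\cos\omega_i(\phi_1),\sin\omega_i(\phi_1),\dots,\cos\omega_i(\phi_M),\sin\omega_i(\phi_M)\big]_{1\le i\le N}\,.
\label{dB}
\ee
The column of ones is present only for odd $N$. That case follows from the even one by expanding both sides along their column of ones.

Put $\zeta=\phi^2$. The functions $e_i(\zeta)=\cos\omega_i(\phi)$ and $o_i(\zeta)=\phi^{-1}\sin\omega_i(\phi)$ are entire in $\zeta$. By Eq.~(\ref{pn}) at imaginary $\lambda$, their coefficients of $\zeta^m$ are
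\be
\frac{(-1)^m\,p_{2m}(x_i,a_i)}{(2m)!}\qquad\text{and}\qquad\frac{(-1)^m\,p_{2m+1}(x_i,a_i)}{(2m+1)!}\,.
\label{taylor}
\ee
The column of ones is $e_i(0)$. We replace the $e$-columns by their successive divided differences, and do the same for the $o$-columns. The determinant in Eq.~(\ref{dB}) becomes
\be
\Delta(\zeta)^2\,\prod_{l=1}^M\phi_l^{1+2\epsilon}\;E(\zeta_1,\dots,\zeta_M)\,,
\ee
where $E$ is the determinant of the divided differences. These are averages of derivatives of $e_i$ and $o_i$. So $E$ and its gradient are bounded on $[0,\pi^2]^M$ by a polynomial in the $|x_i|$ and $|a_i|$.

At $\zeta=0$ the divided differences are the coefficients (\ref{taylor}). For even $N$ their signs cancel within each pair of columns. For odd $N$ each pair carries a minus sign and comes in the order $p_{2m},p_{2m-1}$, and these two effects cancel. In both cases
\be
E(0)=\frac{h(x,a)}{\prod_{j=0}^{N-1}j!}\,.
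\ee

On $(0,\pi)$ we have the uniform estimate
\[
\phi\cot(\phi/2)\,e^{-2t(1-\cos\phi)}=2e^{-t\phi^2}+O\big((\phi^2+t\phi^4)\,e^{-4t\phi^2/\pi^2}\big)\,.
\]
Rescaling each $\zeta_l$ by $1/t$, we find
\be
t^\alpha F=\frac{E(0)}{\pi^M\,M!}\int_{(0,\infty)^M}\Delta(\zeta)^2\prod_{l=1}^M\zeta_l^{\epsilon-1/2}e^{-\zeta_l}\,d\zeta_l+O(1/t)\,,
\ee
where we used $M(M+\epsilon-1/2)=\alpha$. The constant in the error is bounded by a polynomial in the $|x_i|$ and $|a_i|$. The integral is the normalization of the Laguerre ensemble and equals $M!\prod_{j=0}^{M-1}j!\,\Gamma(j+\epsilon+1/2)$ \cite{Mehta}. For both parities,
\[
\pi^{-M}\prod_{j=0}^{M-1}j!\,\Gamma(j+\epsilon+1/2)=\pi^{-N/2}\prod_{j=1}^N\Gamma(j/2)\,.
\]
Hence $t^\alpha F=C_Nh+O(1/t)$, which is Eq.~(\ref{asym}).

\section{Continuity of Eq.~(\ref{Zq}) across the fronts}

Expand $F$ over the pairings of the particles. For odd $N$ each pairing leaves one particle single. On a given term, $T_kT_l$ acts as the identity for each of its pairs $k<l$. We may thus set $T_l=w$ and $T_k=1/w$, where $w$ raises the index of the factor $Q$ of that pair by one. For the single particle we set $T=1$. These substitutions are legitimate, because all the series have exponentially decaying coefficients and act on sequences of polynomial growth.

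The operator $\mathcal R$ now factorizes. Each pair contributes $(1-q)/(1-qw^2)$. In addition, there is a mutual factor for any two blocks of the pairing, a block being a pair or the single particle. With $\beta(w)=(1-q/w)/(1-qw)$, multiplying the relevant factors of $\mathcal R$ gives the following.
\begin{center}
\begin{tabular}{l@{\qquad}l}
\hline
relative position of the two blocks & mutual factor\\
\hline
one entirely to the left of the other & $1$\\
single particle inside the pair $w$ & $\beta(w)$\\
interlaced pairs $w$ and $w'$ & $\beta(ww')$\\
pair $w'$ nested inside the pair $w$ & $\beta(ww')\,\beta(w/w')$\\
\hline
\end{tabular}
\end{center}
For example, interlaced pairs carry the operators $(1/w,1/w',w,w')$ from left to right, and their four factors are
\be
\frac{1-q/(ww')}{1-qw/w'}\cdot\frac{1-qw/w'}{1-qww'}\cdot\frac{1-qw'/w}{1-qww'}\cdot\frac{1-qww'}{1-qw'/w}=\beta(ww')\,.
\ee

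Consider a point with distinct positions on the single front $x_j-x_i=2t$. Only the terms containing the pair $(i,j)$ can be discontinuous there. Let $w$ be the operator of this pair.

A pair that encloses $(i,j)$ has a distance larger than $2t$. Its factor $Q$ equals $1$ for every index, so its operator can be set to $1$. Its mutual factor with $(i,j)$ is then $\beta(w)\beta(1/w)=1$.

For any other block, the table shows that the mutual factor lowers the power of $w$ by at most the number of members of that block lying strictly between $i$ and $j$. The total lowering is at most $j-i-1$. So the factor $Q_n(x_j-x_i,t)$ occurs only with
\be
n\ \ge\ a_j-a_i-(j-i-1)=1+\frac{\sigma_j-\sigma_i}{2}\,.
\ee
Unless $(\sigma_i,\sigma_j)=(+,-)$, this means $n\ge1$, and each such $Q_n$ is continuous by Eq.~(\ref{cont}). The series converges locally uniformly, so property (iv) follows.

\end{document}
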